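\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\End}{{\rm End}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Kdim}{{\rm Kdim}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Nat}{{\rm Nat}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
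\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title[The structure of exact sequences]{The structure of exact sequences of finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the structure of exact sequences of finite tensor categories with respect to a module category, in the sense of Etingof and Gelaki. In any characteristic, and without semisimplicity, an extension of $\C$ by $\A$ is Morita equivalent to a category graded by a finite group scheme, whose trivial component is the ordinary Deligne product of the adjoint subcategories of $\C$ and of the dual of $\A$. In characteristic zero we describe all extensions by matched pairs whose axioms hold up to scalars. We also prove, in characteristic zero, that the middle term has finitely generated cohomology if and only if both outer terms do, and that the Krull dimensions then add up. For Hopf algebras this settles the characteristic zero case of a question of Andruskiewitsch and Natale.
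\end{abstract}

\maketitle

\section{Introduction}

Exact sequences of tensor categories originate in the work of Brugui\`eres and Natale \cite{BN}, where they model extensions of Hopf algebras. Etingof and Gelaki \cite{EG} enlarged this notion so that the kernel need not have a fiber functor. Namely, let $\A\subseteq\B$ and $\C$ be finite tensor categories over an algebraically closed field $k$, and let $\M$ be an indecomposable exact $\A$-module category. Consider a sequence
\begin{equation}\label{ES}
\A\xrightarrow{\iota}\B\xrightarrow{F}\C\boxtimes\End(\M),
\end{equation}
in which $F$ encodes an action of $\B$ on $\C\boxtimes\M$ that extends the action of $\A$ and commutes with the right action of $\C$. It is called \emph{exact with respect to $\M$}, and $\B$ is called an \emph{extension of $\C$ by $\A$}, if $F$ is surjective and normal with kernel $\A$. The main theorem of \cite{EG} (Theorems 3.4 and 3.6 there) says that this happens exactly when the natural functor
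\begin{equation}\label{Phi}
\B\boxtimes_\A\M\to\C\boxtimes\M
\end{equation}
is an equivalence, and also exactly when $F$ is surjective and $\FPdim(\B)=\FPdim(\A)\FPdim(\C)$. It implies that extensions of semisimple categories are semisimple \cite[Theorem 3.8]{EG}.

This theorem recognizes extensions, but it does not say which extensions exist. Gelaki \cite{G} and Basak and Gelaki \cite{BG} restated it in terms of the dual categories
$$
\Pc:=\A_\M^{*\rm op},\qquad \D:=\B_{\C\boxtimes\M}^{*\rm op}.
$$
The category $\D$ contains $\Pc$ and $\C$, and the tensor product $\Pc\boxtimes\C\to\D$ is an equivalence of abelian categories. One calls this an \emph{exact factorization} and writes $\D=\Pc\bullet\C$. What remains unknown is the tensor structure of $\D$.

Natale \cite{N} solved the extension problem when $\A$ is the representation category of a finite group with its usual fiber functor. For fusion categories, M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} computed the Grothendieck ring of $\D$. They showed that the universal grading group of $\D$ factors exactly into those of $\Pc$ and $\C$, and that the adjoint subcategory $\D_\ad$ has the fusion rules of $\Pc_\ad\boxtimes\C_\ad$. They also constructed bicrossed products of fusion categories, and asked how far the associativity of a general exact factorization can be from that of a bicrossed product \cite[Question 3]{MPP}. Recently Etingof, Nikshych and Ostrik \cite{ENO} proved that an exact factorization of fusion categories is a Deligne product if neither factor has a nontrivial grading. By passing to adjoint subcategories repeatedly, they obtain any exact factorization of fusion categories from a Deligne product by a chain of graded extensions. Both \cite{MPP} and \cite{ENO} rely on semisimplicity.

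The purpose of this paper is to describe the tensor structure for all finite tensor categories. To any such category $\X$ we attach a finite group scheme $U(\X)$, which grades $\X$ universally, with trivial component $\X_\ad$. Our main result, Theorem \ref{main}, holds for every exact sequence \eqref{ES} in every characteristic. It says that $U(\D)=U(\Pc)U(\C)$ is an exact factorization of group schemes, and that
$$
\D_\ad\cong\Pc_\ad\boxtimes\C_\ad\quad\text{as tensor categories.}
$$
Thus semisimplicity is unnecessary, and a single graded extension replaces the chain in \cite{ENO}. When $U(\Pc)$ and $U(\C)$ are reduced, as they are in characteristic zero and for fusion categories, we recover all of $\D$ and prove a converse (Theorem \ref{class}). The exact factorizations turn out to be precisely the bicrossed products in which the pentagon axiom is allowed to fail in the two factors by mutually inverse scalars. This answers the question from \cite{MPP} just mentioned.

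The same method strengthens the semisimplicity theorem of \cite{EG}. Etingof and Ostrik \cite{EO} conjectured that every finite tensor category has finitely generated cohomology. Andruskiewitsch and Natale \cite[Question 1.1]{AN} asked whether this property is inherited by extensions of finite dimensional Hopf algebras, and noted that it is also unclear whether it passes from an extension to its quotient. The answer to their question is known to be positive when the Hopf subalgebra is semisimple \cite[Lemma 3.2.5]{AAPW} and for quasi-split abelian extensions \cite{AN}; see \cite{NP,LL} for related results on tensor categories. We prove that in characteristic zero $\B$ has finitely generated cohomology if and only if both $\A$ and $\C$ do, and that the Krull dimensions then satisfy
$$
\Kdim H^\bullet(\B)=\Kdim H^\bullet(\A)+\Kdim H^\bullet(\C)
$$
(Theorem \ref{coh}). The semisimplicity theorem, in characteristic zero, is the case where these dimensions vanish.

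Section 2 collects the background and some lemmas. In Section 3 we prove the structure theorem. The key step is to lift the adjoint algebras of $\Pc$ and $\C$ to the Drinfeld center of $\D$, where they centralize each other. Section 4 treats matched pairs. Section 5 treats cohomology, and ends with examples.

\begin{remark}
In positive characteristic, Theorems \ref{class} and \ref{coh} are proved only under hypotheses on $U(\Pc)$ and $U(\C)$. Some hypothesis is needed for the additivity of Krull dimensions (Example \ref{charp}). We do not settle \cite[Question 1.1]{AN} in positive characteristic.
\end{remark}

\section{Preliminaries}

\subsection{Conventions and known results}
We follow the conventions of \cite{EGNO}. Tensor categories are finite, and are taken to be strict unless an associator is specified. Tensor subcategories are full and closed under subquotients, direct sums, tensor products and duals. An object is \emph{trivial} if it is a multiple of $\one$. The identity of an object $X$ is often written $X$. For an algebra $A\in\X$ we write ${}_A\X$, $\X_A$, ${}_A\X_A$ for the categories of left modules, right modules and bimodules.

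The half-braiding of an object $Z$ of the center $\Z(\X)$ is denoted by $c_{Z,X}:Z\ot X\to X\ot Z$. Two objects $Z,W\in\Z(\X)$ \emph{centralize} each other if $c_{W,Z}c_{Z,W}=\id$. The objects centralizing a given collection $\Lc$ form a tensor subcategory $\Lc'$. We use the following facts.

(F1) Let $\Psi:\X\to\Y$ be a surjective tensor functor, i.e., every object of $\Y$ is a subquotient of some $\Psi(X)$. Then every object of $\Y$ is both a subobject and a quotient of objects of this form \cite[Lemma 2.3]{EG}, and $\Psi$ preserves projectives \cite[Theorem 2.5]{EO}. The right adjoint $I$ satisfies $\FPdim(I(\one))=\FPdim(\X)/\FPdim(\Y)$ \cite[Lemma 6.2.4]{EGNO}.

(F2) The center $\Z(\X)$ is a factorizable braided tensor category of dimension $\FPdim(\X)^2$, and the forgetful functor $\Z(\X)\to\X$ is surjective \cite[7.13, 7.16, 8.6]{EGNO}.

(F3) Consequently, every tensor subcategory $\Lc\subseteq\Z(\X)$ satisfies $\Lc''=\Lc$ and $\FPdim(\Lc)\FPdim(\Lc')=\FPdim(\X)^2$ \cite[Theorems 1.1 and 4.9]{Sh2}.

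\subsection{Exact sequences and exact factorizations}
For tensor subcategories $\Pc,\C\subseteq\D$ we write $\D=\Pc\bullet\C$ if the functor
$$
\mu:\Pc\boxtimes\C\to\D,\qquad X\boxtimes Y\mapsto X\ot Y,
$$
is an equivalence. Taking duals shows that $\D=\C\bullet\Pc$ as well. The simple objects of $\D$ and their projective covers are products of those of the factors, so $\FPdim(\D)=\FPdim(\Pc)\FPdim(\C)$.

Given $\A$ and $\M$ as in the introduction, choose an algebra $A\in\A$ with $\M=\A_A$. Then $\Pc:=\A_\M^{*\rm op}={}_A\A_A$, and $E:={}^*A\ot A$ is an algebra in $\Pc$. The double centralizer theorem (\cite[Theorem 7.12.11]{EGNO} and its proof) identifies $\M$ with ${}_E\Pc$, and gives a tensor equivalence
\begin{equation}\label{double}
\A\cong{}_E\Pc_E,\qquad X\mapsto{}^*A\ot X\ot A .
\end{equation}
The next result is a form of \cite[Theorem 4.1]{G} and \cite[Theorem 5.1]{BG}. We recall the argument.

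\begin{proposition}\label{dict}
(i) If \eqref{ES} is exact, then $\D:=\B_{\C\boxtimes\M}^{*\rm op}$ has an exact factorization $\D=\Pc\bullet\C$, and the inclusion $\A\subseteq\B$ is identified with ${}_E\Pc_E\subseteq{}_E\D_E$.

(ii) For any exact factorization $\D=\Pc\bullet\C$, the action on ${}_E\D=\M\boxtimes\C$ makes ${}_E\D_E$ an extension of $\C$ by $\A$ with respect to $\M$.
\end{proposition}

\begin{proof}
(i) By \eqref{Phi}, $\B_A\cong\C\boxtimes\M$. This $\B$-module category is indecomposable and exact \cite[Theorem 2.9, Proposition 2.12]{EG}, and $\D={}_A\B_A$. The right action of $\C$ gives a tensor functor $j:\C\to\D$. Passing to left $A$-modules, we get an equivalence $\D\cong\C\boxtimes{}_A\M=\C\boxtimes\Pc$ which sends $X\ot_Aj(Y)$ to $Y\boxtimes X$. Hence $j$ is an embedding and $\D=\Pc\bullet\C$. For the last claim, apply \eqref{double} to both $\A$ and $\B$.

(ii) Projectives of $\D$ are sums of products of projectives of $\Pc$ and $\C$, and $\M$ is indecomposable and exact over $\Pc$. Hence ${}_E\D=\M\boxtimes\C$ is indecomposable and exact over $\D$, and $\B:={}_E\D_E$ is a tensor category. Moreover,
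$$
\B\boxtimes_\A\M={}_E\D\boxtimes_\Pc\Pc_E\boxtimes_\A{}_E\Pc={}_E\D .
$$
So \eqref{Phi} is an equivalence, and \cite[Theorem 3.6]{EG} applies.
\end{proof}

\subsection{Gradings by finite group schemes}
Let $G$ be a finite group scheme with function algebra $\Oc(G)$ and order $|G|:=\dim\Oc(G)$.

\begin{definition}
A \emph{$G$-grading} on a tensor category $\X$ is an algebra homomorphism $\Oc(G)\to\End(\Id_\X)$, $f\mapsto(f_X)$, such that $f_\one=f(1)$ and $f_{X\ot Y}=\sum f'_X\ot f''_Y$, where $\Delta(f)=\sum f'\ot f''$. It is \emph{faithful} if this homomorphism is injective. Its \emph{trivial component} $\X_1$ consists of the objects $X$ with $f_X=f(1)\id_X$ for all $f$.
\end{definition}

If $G$ is reduced, i.e., a finite group, this is a grading $\X=\bigoplus_g\X_g$ in the usual sense. In general, put $R:=\End(\Id_\X)$, a commutative algebra. A homomorphism $\Oc(G)\to R$ is a point $u\in G(R)$, and gives invertible elements $u_{V,X}\in\End_k(V)\ot\End(X)$ for $V\in\Rep(G)$. It is a grading if and only if, for all $V$, the formula
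\begin{equation}\label{flip}
c_{V,X}={\rm flip}\circ u_{V,X}^{-1}
\end{equation}
defines a half-braiding on the trivial object $V\ot\one$.

Now consider the objects of $\Z(\X)$ which are trivial in $\X$. Any half-braiding with a trivial object is the flip, so they form a symmetric tensor category with a symmetric fiber functor. By Tannaka duality this category is $\Rep(U)$ for a finite group scheme $U=U(\X)$. The half-braidings are natural and multiplicative in $V$, so \eqref{flip} defines a point $u\in U(R)$, and thus a $U$-grading on $\X$.

\begin{lemma}\label{univ}
The $U$-grading on $\X$ is faithful, and every $G$-grading on $\X$ is induced from it by a homomorphism $U\to G$.
\end{lemma}

\begin{proof}
By \eqref{flip}, a $G$-grading gives a tensor functor $\Rep(G)\to\Rep(U)$ compatible with the fiber functors. This proves the second claim.

Let $J$ be the kernel of $\Oc(U)\to R$. The functor $\ot:\X\boxtimes\X\to\X$ is exact and kills no simple object, so it is faithful. Thus $\End(X)\ot\End(Y)\to\End(X\ot Y)$ is injective. It follows that $J$ is a bi-ideal, hence a Hopf ideal by finite dimensionality. It defines a subgroup scheme $U'\subseteq U$ with $u\in U'(R)$. A $U'$-invariant vector in $V\in\Rep(U)$ is fixed by $u$, so it gives a morphism $\one\to V$ in $\Z(\X)$, i.e., it is $U$-invariant. Taking $V=\Oc(U)$, we get $U'=U$ and $J=0$.
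\end{proof}

We call $U(\X)$ the \emph{universal grading group scheme}. It is reduced in characteristic zero by Cartier's theorem. It is also reduced if $\X$ is fusion, since $R$ is then reduced. In that case it is the universal grading group of \cite{GN}, and its relation to the center is well known (see \cite{GNN}).

\subsection{Equivalences of Deligne products}

\begin{lemma}\label{split}
For $i=1,2$, let $\M_i,\N_i$ be indecomposable exact module categories over a tensor category $\X_i$.

(i) Any $\X_i$-module equivalence $\M_i\to\N_i$ is a simple object in the category of module functors.

(ii) Any $\X_1\boxtimes\X_2$-module equivalence $\Phi:\M_1\boxtimes\M_2\to\N_1\boxtimes\N_2$ is isomorphic, as a module functor, to a product $\Phi_1\boxtimes\Phi_2$ of module equivalences.
\end{lemma}

\begin{proof}
The identity functor is the unit object of the dual tensor category, so it is simple. This gives (i). Describing module functors as bimodules, we see that the category of module functors in (ii) is the Deligne product of the categories ${\rm Fun}_{\X_i}(\M_i,\N_i)$. Its simple objects are products of simple objects. Since $\Phi$ and its inverse are simple, we get $\Phi\cong\Phi_1\boxtimes\Phi_2$ and $\Phi^{-1}\cong\Phi_1'\boxtimes\Phi_2'$. Both composites are isomorphic to $\Id\boxtimes\Id$, so $\Phi_i'$ is inverse to $\Phi_i$.
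\end{proof}

\subsection{Finite generation of cohomology}
Put $H^\bullet(\X,X):=\Ext^\bullet_\X(\one,X)$. This is a right module over the graded commutative algebra $H^\bullet(\X):=H^\bullet(\X,\one)$. We say that $\X$ has \emph{finitely generated cohomology} if this algebra and all these modules are finitely generated. It suffices to check simple $X$. In this case $\Kdim H^\bullet(\X)$ denotes the Krull dimension, i.e., the order of the pole of the Hilbert series at $1$.

By the K\"unneth formula, $\X\boxtimes\Y$ has finitely generated cohomology if and only if $\X$ and $\Y$ do, and the Krull dimensions then add up.

The next lemma combines the argument of \cite[Proposition 3.3]{NP} with Hilbert's argument for rings of invariants.

\begin{lemma}\label{transfer}
Let $\Psi:\X\to\Y$ be a tensor functor which preserves projectives, and let $I$ be its right adjoint.

(i) $H^\bullet(\Y,\Psi(X))\cong H^\bullet(\X,X\ot I(\one))$, naturally in $X$.

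(ii) Suppose that $\one$ is a direct summand of $I(\one)$. Then $\X$ has finitely generated cohomology if and only if $\Y$ does, and in this case the Krull dimensions agree.
\end{lemma}

\begin{proof}
Put $R:=H^\bullet(\X)$ and $S:=H^\bullet(\Y)$. Applying $\Psi$ to a projective resolution of $\one$ gives isomorphisms of $R$-modules $H^\bullet(\Y,Y)\cong H^\bullet(\X,I(Y))$. Since $I\Psi(X)\cong X\ot I(\one)$, we get (i). We also see that if $\X$ has finitely generated cohomology, then $S$ and all $H^\bullet(\Y,Y)$ are finite over $R$. So $\Y$ has finitely generated cohomology.

Since $\Hom(\one,I(\one))=k$, the hypothesis in (ii) means that the unit $\one\to I(\one)$ has a retraction. It gives a natural transformation of exact functors $I\Psi\to\Id$, and hence maps $r_X:H^\bullet(\Y,\Psi(X))\to H^\bullet(\X,X)$ with
$$
r_\one(1)=1,\qquad r_X(\Psi(m)s)=m\,r_\one(s)\quad(m\in H^\bullet(\X,X),\ s\in S).
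$$
Thus $R\to S$ is injective, and $r_X(\Psi(N)S)=N$ for every $R$-submodule $N\subseteq H^\bullet(\X,X)$. Suppose that $\Y$ has finitely generated cohomology. Then $H^\bullet(\Y,\Psi(X))$ is a Noetherian $S$-module, so $H^\bullet(\X,X)$ is a Noetherian $R$-module. In particular, the connected graded algebra $R$ is Noetherian, hence finitely generated. Finally, $S$ is finite over its subalgebra $R$, so the Krull dimensions agree.
\end{proof}

\section{The structure of exact sequences}

\subsection{The adjoint algebras of the factors}
The \emph{adjoint algebra} of a tensor category $\C$ is the end $L_\C:=\int_{Y\in\C}Y\ot Y^*$ (see \cite{Sh1}). Its structure maps $L_\C\to Y\ot Y^*$ correspond to a natural transformation $b_Y:L_\C\ot Y\to Y$. The coevaluations give an embedding $\one\subseteq L_\C$. We define the \emph{adjoint subcategory} $\C_\ad$ to be the tensor subcategory generated by $L_\C$. For fusion categories this is the usual notion.

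The end is a finite limit: it is the subobject of $P\ot P^*$, for a projective generator $P$, on which the two actions of $\End(P)$ agree. So it is preserved by exact functors. In particular, if $\C\subseteq\D$ and $V,W\in\D$, we have a bijection
\begin{equation}\label{end}
\begin{gathered}
\Hom(V,W\ot L_\C)\cong\Nat_{Y\in\C}(V\ot Y,W\ot Y),\\
f\mapsto(W\ot b_Y)(f\ot Y).
\end{gathered}
\end{equation}

\begin{proposition}\label{lift}
Let $\D=\Pc\bullet\C$. Then $L_\C$ lifts to an object of $\Z(\D)$ which centralizes every $Z\in\Z(\D)$ whose underlying object lies in $\Pc$.
\end{proposition}

\begin{proof}
Write $L:=L_\C$. Call a natural transformation $\eta_D:V\ot D\to W\ot D$, $D\in\D$, \emph{$\Pc$-linear} if $\eta_{D\ot X}=\eta_D\ot X$ for all $X\in\Pc$. Since $\D=\C\bullet\Pc$, every natural transformation given on $\C$ has a unique $\Pc$-linear extension to $\D$, namely $\eta_{Y\ot X}:=\eta_Y\ot X$. Extend $b$ in this way. Then \eqref{end} identifies $\Hom(V,W\ot L)$ with the space of $\Pc$-linear transformations.

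For fixed $D\in\D$, the transformation $D'\mapsto b_{D\ot D'}$ is $\Pc$-linear. Hence there is a unique morphism $c_{L,D}:L\ot D\to D\ot L$ such that
\begin{equation}\label{half}
(D\ot b_{D'})(c_{L,D}\ot D')=b_{D\ot D'}\quad\text{for all }D'\in\D.
\end{equation}
By uniqueness, $c_{L,D}$ is natural in $D$ and $c_{L,\one}=\id$. Applying \eqref{half} twice shows that $(D_1\ot c_{L,D_2})(c_{L,D_1}\ot D_2)$ satisfies the equation defining $c_{L,D_1\ot D_2}$, so the two are equal. In a rigid category these properties force $c_{L,D}$ to be invertible. Thus $L\in\Z(\D)$.

Now let $Z\in\Z(\D)$ lie over $\Pc$. We use, in turn, the naturality of $b$, its $\Pc$-linearity, and the multiplicativity and naturality of $c_{Z,-}$:
\begin{align*}
c_{Z,D}\,b_{Z\ot D}\,(c_{Z,L}\ot D)
&=b_{D\ot Z}(L\ot c_{Z,D})(c_{Z,L}\ot D)\\
&=(b_D\ot Z)\,c_{Z,L\ot D}\\
&=c_{Z,D}(Z\ot b_D).
\end{align*}
Cancelling $c_{Z,D}$ and using \eqref{half}, we obtain
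$$
(Z\ot b_D)(c_{L,Z}c_{Z,L}\ot D)=Z\ot b_D .
$$
By \eqref{end}, $c_{L,Z}c_{Z,L}=\id$.
\end{proof}

For the factorization $\D=\Vect\bullet\D$ this construction gives the familiar object $L_\D=I(\one)$, where $I$ is right adjoint to the forgetful functor. Indeed, by \eqref{end} and \eqref{half}, morphisms $Z\to L_\D$ in $\Z(\D)$ correspond to the transformations $\eta_D=(D\ot\eta_\one)c_{Z,D}$, with $\eta_\one\in\Hom_\D(Z,\one)$ arbitrary. In general, $L_\C$ plays the role of the subalgebra of $I(\one)$ attached to the subcategory $\Pc$ in \cite[Theorem 4.10]{DMNO}.

\subsection{The trivial component of the universal grading}
For fusion categories the following proposition is due to Gelaki and Nikshych \cite{GN}.

\begin{proposition}\label{adjoint}
For any tensor category $\D$, the trivial component $\D_1$ of the $U(\D)$-grading equals $\D_\ad$, and
$$
\FPdim(\D)=|U(\D)|\,\FPdim(\D_\ad).
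$$
\end{proposition}

\begin{proof}
Put $U:=U(\D)$ and $L:=L_\D$. Let $\Lc\subseteq\Z(\D)$ be the tensor subcategory generated by $L$. We first show that $\Lc'=\Rep(U)$. The inclusion $\Rep(U)\subseteq\Lc'$ is Proposition \ref{lift} for $\Pc=\Vect$. Conversely, if $Z\in\Lc'$, then \eqref{half} and the naturality of $c_{Z,-}$ give
$$
b_Z=(Z\ot b_\one)c_{L,Z}=(Z\ot b_\one)c_{Z,L}^{-1}=b_\one\ot Z.
$$
So the structure map $L\to Z\ot Z^*$ vanishes on the kernel of $b_\one:L\to\one$.

Write $\D$ as the category of modules over a finite dimensional algebra $S$. There is an exact faithful functor $\Theta$ from $S$-bimodules to $\D$ with $\Theta(\Hom_k(Y,X))=X\ot Y^*$. The end of the bimodules $\End_k(X)$ is $S$, so $\Theta$ takes the action map $S\to\End_k(X)$ to the structure map $L\to X\ot X^*$. Hence the annihilator of $\one$ in $S$ annihilates $Z$. As $\one$ is simple, $Z$ is trivial in $\D$, i.e., $Z\in\Rep(U)$.

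By (F3), we now have $\Lc=\Rep(U)'$ and $\FPdim(\Lc)=\FPdim(\D)^2/|U|$. For $V\in\Rep(U)$ and $Z\in\Z(\D)$ we have $c_{Z,V}c_{V,Z}=u_{V,Z}^{-1}$. Therefore $\Lc$ consists of all objects of $\Z(\D)$ lying over $\D_1$. The forgetful functor $\Lc\to\D_\ad$ is surjective by definition, so $\D_\ad\subseteq\D_1$.

Let $X\in\D_1$. By (F1) and (F2), $X$ embeds in the underlying object of some $Z\in\Z(\D)$. Take $V=\Oc(U)$, and let $Z_0$ be the kernel of the morphism $Z\to{}^*V\ot V\ot Z$ in $\Z(\D)$ which corresponds to $c_{Z,V}c_{V,Z}-\id$. In $\D$, the object $Z_0$ is the common kernel of the operators $f_Z-f(1)$, $f\in\Oc(U)$. So $Z_0\in\Lc$ and $X\subseteq Z_0$. Hence $X\in\D_\ad$.

Finally, since $L=I(\one)$ lies in $\Lc$, the right adjoint of $\Lc\to\D_\ad$ also sends $\one$ to $L$. Applying (F1) to both forgetful functors gives
$$
\FPdim(\Lc)/\FPdim(\D_\ad)=\FPdim(L)=\FPdim(\D),
$$
and the dimension formula follows.
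\end{proof}

\subsection{The structure theorem}
Let $\D=\Pc\bullet\C$. Proposition \ref{lift} applies with the factors in either order, so both $L_\Pc$ and $L_\C$ lift to $\Z(\D)$. Let $\Lc_\Pc,\Lc_\C\subseteq\Z(\D)$ be the tensor subcategories that they generate. The forgetful functors
\begin{equation}\label{covers}
\Lc_\Pc\to\Pc_\ad,\qquad\Lc_\C\to\C_\ad
\end{equation}
are surjective. By Proposition \ref{lift}, $\Lc_\Pc$ and $\Lc_\C$ centralize each other.

\begin{theorem}\label{main}
Let $k$ have any characteristic, and let $\D=\Pc\bullet\C$ be an exact factorization of finite tensor categories.

(i) The functor $\mu$ restricts to a tensor equivalence $\Pc_\ad\boxtimes\C_\ad\cong\D_\ad$ which is the identity on both factors.

(ii) $U(\Pc)$ and $U(\C)$ are subgroup schemes of $U(\D)$, and the multiplication map $U(\Pc)\times U(\C)\to U(\D)$ is an isomorphism of schemes.

(iii) The middle term $\B$ of any exact sequence \eqref{ES} is Morita equivalent to a tensor category which is faithfully graded by an exactly factorized finite group scheme $U(\A_\M^{*\rm op})U(\C)$, with trivial component $(\A_\M^{*\rm op})_\ad\boxtimes\C_\ad$. If $U(\A_\M^{*\rm op})=U(\C)=1$, then $\B\cong\A\boxtimes\C$ as tensor categories.
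\end{theorem}

\begin{proof}
(i) Let $Z,Z'\in\Lc_\Pc$, and let $f:Z\to Z'$ be \emph{any} morphism in $\D$. We claim that
\begin{equation}\label{allmaps}
(Y\ot f)c_{Z,Y}=c_{Z',Y}(f\ot Y)\quad\text{for all }Y\in\C_\ad .
\end{equation}
If $Y$ underlies an object $W\in\Lc_\C$, then $c_{Z,W}=c_{W,Z}^{-1}$ and $c_{Z',W}=c_{W,Z'}^{-1}$, so \eqref{allmaps} is the naturality of $c_{W,-}$. Any $Y\in\C_\ad$ is a quotient of such a $W$ by (F1), and the claim follows.

Let $X\in\Pc_\ad$. By (F1) there are an epimorphism $p:Z\to X$ and a monomorphism $i:X\to Z'$ in $\D$ with $Z,Z'\in\Lc_\Pc$. Apply \eqref{allmaps} to $f=ip$ and pass to images. We get an isomorphism $\tau_{X,Y}:X\ot Y\to Y\ot X$ such that
$$
\tau_{X,Y}(p\ot Y)=(Y\ot p)c_{Z,Y},\qquad(Y\ot i)\tau_{X,Y}=c_{Z',Y}(i\ot Y).
$$
Either equation alone determines $\tau_{X,Y}$, so it depends neither on $i$ nor on $p$. It is natural and multiplicative in $Y$, because $c_{Z,Y}$ is. It is natural in $X$: given $g:X\to X_1$ and a monomorphism $i_1:X_1\to Z_1'$ with $Z_1'\in\Lc_\Pc$, apply \eqref{allmaps} to $i_1gp$. Computing $\tau_{X_1\ot X_2,Y}$ with an epimorphism of the form $p_1\ot p_2$ shows that it is multiplicative in $X$. Thus $\tau$ satisfies both hexagon identities. So the isomorphisms
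$$
X\ot\tau_{X',Y}\ot Y':X\ot X'\ot Y\ot Y'\to X\ot Y\ot X'\ot Y'
$$
make $\mu:\Pc_\ad\boxtimes\C_\ad\to\D$ a tensor functor. Since $\Pc_\ad\boxtimes\C_\ad$ is full and closed under subquotients in $\Pc\boxtimes\C$, this functor is an equivalence onto the tensor subcategory generated by $\Pc_\ad$ and $\C_\ad$.

It remains to identify this subcategory with $\D_\ad$. For $V\in\D$, use the equivalence $\mu$, the bijection \eqref{end}, and the half-braiding of $L_\C$:
\begin{align*}
\Hom(V,L_\D)&\cong\Nat_{X\in\Pc,\,Y\in\C}(V\ot X\ot Y,X\ot Y)\\
&\cong\Nat_{X\in\Pc}(V\ot X,X\ot L_\C)\\
&\cong\Nat_{X\in\Pc}(V\ot X,L_\C\ot X)\cong\Hom(V,L_\C\ot L_\Pc).
\end{align*}
So $L_\D\cong L_\C\ot L_\Pc$ in $\D$. Both factors contain $\one$, so both are subobjects of $L_\D$. Hence $L_\D$ generates the same subcategory as $L_\Pc$ and $L_\C$ together.

(ii) Restrict the $U(\D)$-grading to $\Pc$ and to $\C$. By Lemma \ref{univ} we get homomorphisms from $U(\Pc)$ and $U(\C)$ to $U(\D)$. Let $m:U(\Pc)\times U(\C)\to U(\D)$ be their product. A function $f\in\Oc(U(\D))$ acts on $X\ot Y$, for $X\in\Pc$ and $Y\in\C$, through $m^*(f)$. Every object of $\D$ is a quotient of such a product, and the grading is faithful, so $m^*$ is injective. By (i) and Proposition \ref{adjoint},
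$$
|U(\D)|=\frac{\FPdim(\Pc)\FPdim(\C)}{\FPdim(\Pc_\ad)\FPdim(\C_\ad)}=|U(\Pc)|\,|U(\C)|.
$$
So $m$ is an isomorphism, and its restrictions to the two factors are closed embeddings.

(iii) The first claim follows from (i), (ii) and Propositions \ref{dict} and \ref{adjoint}. If both group schemes are trivial, then $\D=\Pc\boxtimes\C$ as tensor categories, so $\B={}_E(\Pc\boxtimes\C)_E=\A\boxtimes\C$.
\end{proof}

\section{Classification of extensions}

\subsection{Projective matched pairs}
In this section we assume that $G_1:=U(\Pc)$ and $G_2:=U(\C)$ are reduced. Thus $\Pc=\bigoplus_{h\in G_1}\Pc_h$ and $\C=\bigoplus_{t\in G_2}\C_t$.

Let $G=G_1G_2$ be an exact factorization of a finite group. Define $t\rhd h\in G_1$ and $t\lhd h\in G_2$ by $th=(t\rhd h)(t\lhd h)$. For $g=ht$ put $\Pc(g):=\Pc_h$ and $\C(g):=\C_t$. Suppose that for all $h,t$ we are given equivalences of abelian categories
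\begin{equation}\label{actions}
t\rhd-:\Pc_h\to\Pc_{t\rhd h},\qquad-\lhd h:\C_t\to\C_{t\lhd h},
\end{equation}
normalized so that $1\rhd-$ and $-\lhd1$ are identity functors, $t\rhd\one=\one$ and $\one\lhd h=\one$. For $g=ht$ and $g'=h't'$ they define products
\begin{align*}
\Pc(g)\times\Pc(g')&\to\Pc(gg'),&X\odot X'&:=X\ot(t\rhd X'),\\
\C(g)\times\C(g')&\to\C(gg'),&Y\odot Y'&:=(Y\lhd h')\ot Y'.
\end{align*}

\begin{definition}\label{pmp}
A \emph{projective matched pair} on $(\Pc,\C)$ consists of a group $G$ and functors \eqref{actions} as above, and, for all $g_1,g_2,g_3\in G$, natural isomorphisms
\begin{align*}
\alpha&:(X_1\odot X_2)\odot X_3\to X_1\odot(X_2\odot X_3),&X_i&\in\Pc(g_i),\\
\beta&:(Y_1\odot Y_2)\odot Y_3\to Y_1\odot(Y_2\odot Y_3),&Y_i&\in\C(g_i),
\end{align*}
subject to two conditions.

(i) For some function $\nu:G^4\to k^\times$, the composite around the pentagon in degrees $g_1,\dots,g_4$ is the scalar $\nu(g_1,\dots,g_4)$ for $\alpha$, and the inverse scalar for $\beta$.

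(ii) If all $g_i\in G_1$, then $\alpha=\id$ and $\beta_{\one,\one,\one}=\id$. If all $g_i\in G_2$, then $\beta=\id$ and $\alpha_{\one,\one,\one}=\id$.

Its \emph{bicrossed product} $\Pc\bowtie\C$ is the category $\Pc\boxtimes\C=\bigoplus_g\Pc(g)\boxtimes\C(g)$ with the product
$$
(X\boxtimes Y)\odot(X'\boxtimes Y'):=(X\odot X')\boxtimes(Y\odot Y')
$$
and the associator $\alpha\boxtimes\beta$.
\end{definition}

The formula for the product is the one in \cite{MPP}, whose bicrossed products have $\nu=1$. Note that the data on $\Pc$ and the data on $\C$ are linked only through the group $G$ and the scalars $\nu$.

\subsection{Characterization of exact sequences in terms of matched pairs}

\begin{theorem}\label{class}
Assume that $U(\Pc)$ and $U(\C)$ are reduced (e.g., ${\rm char}(k)=0$). For a tensor category $\D$ containing $\Pc$ and $\C$, the following are equivalent:

(i) $\D=\Pc\bullet\C$.

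(ii) $\D$ is tensor equivalent, compatibly with the embeddings of $\Pc$ and $\C$, to the bicrossed product of a projective matched pair.

Consequently, for $\Pc=\A_\M^{*\rm op}$, the extensions of $\C$ by $\A$ with respect to $\M$ are precisely the categories ${}_E(\Pc\bowtie\C)_E$.
\end{theorem}

\begin{proof}
We first show that every $\Pc\bowtie\C$ is a tensor category with an exact factorization; this gives (ii)$\Rightarrow$(i). The associator $\alpha\boxtimes\beta$ satisfies the pentagon axiom, since the scalars cancel. Multiplication by the simple object $\one\boxtimes\one$ on either side is the identity functor, so it is a unit. By Definition \ref{pmp}(ii), the embeddings $X\mapsto X\boxtimes\one$ and $Y\mapsto\one\boxtimes Y$ are monoidal. Also $(X\boxtimes\one)\odot(\one\boxtimes Y)=X\boxtimes Y$, so these objects have duals. Every object is the cokernel of a morphism between such objects. As the product is biexact, the kernel of the dual morphism is dual to this cokernel. So $\Pc\bowtie\C$ is rigid, and equals $\Pc\bullet\C$.

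Now assume (i). By Theorem \ref{main}(ii), $G:=U(\D)=G_1G_2$ is an exactly factorized finite group.

\emph{Step 1: the functors.} Let $\Lc:=\Lc_\Pc\boxtimes\Lc_\C$. It acts on $\Pc\boxtimes\C$ factor by factor, by left multiplication. It acts on $\D$ through the tensor functor $Z\boxtimes W\mapsto Z\ot W$, whose tensor structure is given by $c_{W,Z'}$. The functor $\mu$ is an $\Lc$-module functor via
$$
Z\ot c_{W,X}\ot Y:Z\ot W\ot X\ot Y\to Z\ot X\ot W\ot Y .
$$
In the same way, $\mu':X\boxtimes Y\mapsto Y\ot X$ is a module functor if $\Lc$ acts through $Z\boxtimes W\mapsto W\ot Z$, with tensor structure given by $c_{Z,W'}$. Since $\Lc_\Pc$ and $\Lc_\C$ centralize each other, $c_{Z,W}$ is a monoidal isomorphism between these two tensor functors. So $\mu$ and $\mu'$ are module equivalences for the same action. Restricting to graded components, we get $\Lc$-module equivalences
$$
\Pc_h\boxtimes\C_t\xrightarrow{\ \mu'\ }\D_{th}\xrightarrow{\ \mu^{-1}}\Pc_{t\rhd h}\boxtimes\C_{t\lhd h}.
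$$

The $\Lc_\Pc$-module category $\Pc_h$ is exact. Indeed, by (F1) and \eqref{covers}, projectives of $\Lc_\Pc$ are projective in $\Pc_\ad=\Pc_1$, hence in $\Pc$. It is indecomposable, since for nonzero $X,X'\in\Pc_h$ the object $X'$ is a quotient of $(X'\ot X^*)\ot X$, and $X'\ot X^*\in\Pc_1$ is a quotient of an object of $\Lc_\Pc$. The same applies to $\C_t$. So Lemma \ref{split}(ii) gives an $\Lc_\Pc$-module equivalence $t\rhd-$ and an $\Lc_\C$-module equivalence $-\lhd h$ as in \eqref{actions}, together with an isomorphism of $\Lc$-module functors
$$
\sigma_{Y,X}:Y\ot X\to(t\rhd X)\ot(Y\lhd h),\qquad X\in\Pc_h,\ Y\in\C_t .
$$

Putting $X=\one$, we see that the simple object $t\rhd\one$ is isomorphic to $\one$. We may assume that it equals $\one$, and then use $\sigma_{Y,\one}$ to replace $-\lhd1$ by the identity functor. Next do the same with $Y=\one$. This preserves the first normalization, since by then $\sigma_{\one,\one}=\id$. Now the functors \eqref{actions} are normalized, $\sigma_{Y,\one}=\id$ and $\sigma_{\one,X}=\id$.

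\emph{Step 2: the hexagons.} Let $X,X',Y,Y'$ have degrees $h,h',t,t'$. We claim that there are natural isomorphisms
\begin{align*}
\gamma_{X,X'}&:t\rhd(X\ot X')\to(t\rhd X)\ot((t\lhd h)\rhd X'),\\
\rho_Y&:Y\lhd hh'\to(Y\lhd h)\lhd h',\\
\lambda_X&:tt'\rhd X\to t\rhd(t'\rhd X),\\
\delta_{Y,Y'}&:(Y\ot Y')\lhd h\to(Y\lhd(t'\rhd h))\ot(Y'\lhd h),
\end{align*}
each depending only on the indicated objects and on the degrees, such that
\begin{align}
(\id\ot\sigma_{Y\lhd h,X'})(\sigma_{Y,X}\ot\id)&=(\gamma_{X,X'}\ot\rho_Y)\,\sigma_{Y,X\ot X'},\label{hexA}\\
(\sigma_{Y,t'\rhd X}\ot\id)(\id\ot\sigma_{Y',X})&=(\lambda_X\ot\delta_{Y,Y'})\,\sigma_{Y\ot Y',X}.\label{hexB}
\end{align}

Fix $X,X'$, and let $\theta_Y$ be the left side of \eqref{hexA} composed with $\sigma_{Y,X\ot X'}^{-1}$. It is an isomorphism $P\ot\Phi(Y)\to P'\ot\Phi'(Y)$, where $P,P'\in\Pc$ are the source and target of the desired $\gamma_{X,X'}$, and $\Phi,\Phi'$ are the source and target of $\rho$. Thus $\theta\in\Hom(P,P')\ot\Nat(\Phi,\Phi')$.

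Right multiplication by an object of $\D$ is an $\Lc_\C$-module endofunctor of $\D$. So is left multiplication, by means of the half-braidings. Hence each of the three factors of $\theta$ is a morphism of $\Lc_\C$-module functors in $Y$, and so is $\theta$. Write $\theta=\sum f_i\ot\eta_i$ with the $f_i$ linearly independent. The $f_i$ commute with the half-braidings by naturality, so each $\eta_i$ is a morphism of module functors. By Lemma \ref{split}(i) and Schur's lemma, all such morphisms $\Phi\to\Phi'$ are multiples of one isomorphism $\rho$, which does not depend on $X,X'$. So $\theta=\gamma_{X,X'}\ot\rho$ for a unique $\gamma_{X,X'}$, which is natural and invertible because $\theta$ is. This proves \eqref{hexA}. The proof of \eqref{hexB} is the same, using $\Lc_\Pc$-linearity in $X$.

\emph{Step 3: the associator.} The maps $X_1\ot\sigma_{Y_1,X_2}\ot Y_2$ identify the tensor product of $\D$, under $\mu$, with the product $\odot$. Let $J_l$ and $J_r$ be the resulting isomorphisms from $X_1\ot Y_1\ot X_2\ot Y_2\ot X_3\ot Y_3$ to the left and right bracketed $\odot$-products. The associator transported from $\D$ is $J_rJ_l^{-1}$. Omitting identity factors, put
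$$
\Sigma:=\sigma_{Y_1\lhd h_2,\,t_2\rhd X_3}\circ(\sigma_{Y_1,X_2}\ot\sigma_{Y_2,X_3}).
$$
Equations \eqref{hexB} and \eqref{hexA} give
$$
\Sigma=(\lambda_{X_3}\ot\delta_{Y_1\lhd h_2,Y_2})J_l=(\gamma_{X_2,t_2\rhd X_3}\ot\rho_{Y_1})J_r .
$$
So the associator is $\alpha\boxtimes\beta$, where
$$
\alpha:=\gamma_{X_2,t_2\rhd X_3}^{-1}\lambda_{X_3},\qquad\beta:=\rho_{Y_1}^{-1}\delta_{Y_1\lhd h_2,Y_2}.
$$

Fix $g_1,\dots,g_4$, and let $\Pi_\alpha$ and $\Pi_\beta$ be the composites around the two pentagons. The pentagon axiom in $\D$ says that
$$
\Pi_\alpha(X_1,\dots,X_4)\boxtimes\Pi_\beta(Y_1,\dots,Y_4)=\id\boxtimes\id
$$
for all $X_i\in\Pc(g_i)$ and $Y_i\in\C(g_i)$. For nonzero objects this is an equality of nonzero pure tensors, so the two factors are mutually inverse scalars. The first does not depend on the $Y_i$ and the second does not depend on the $X_i$, so both depend only on the $g_i$. (A scalar identity of this kind occurs for twisted Deligne products in \cite[Section 3.2]{ENO}.) This is condition (i) of Definition \ref{pmp}.

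If all $g_i\in G_1$ and all $Y_i=\one$, then $J_l=J_r=\id$. So $\alpha$ is the scalar $\beta_{\one,\one,\one}^{-1}$ in these degrees, and we rescale $\alpha$ and $\beta$ by inverse scalars to make it $1$. We do the same for $G_2$; the two rescalings agree in degree $(1,1,1)$. This gives condition (ii), and $\mu:\Pc\bowtie\C\to\D$ is the required equivalence.

The last statement of the theorem follows from Proposition \ref{dict}.
\end{proof}

\section{Cohomology of extensions}

\subsection{Finite generation and Krull dimension}
Let \eqref{ES} be exact, and let $\Pc=\A_\M^{*\rm op}$, $G_1=U(\Pc)$, $G_2=U(\C)$.

\begin{theorem}\label{coh}
Assume that ${\rm char}(k)=0$ or, more generally, that $\Rep(G_1)$ is semisimple and $G_2$ is reduced.

(i) $\B$ has finitely generated cohomology if and only if both $\A$ and $\C$ do. In this case
$$
\Kdim H^\bullet(\B)=\Kdim H^\bullet(\A)+\Kdim H^\bullet(\C).
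$$

(ii) There are a tensor functor $\phi:\Rep(G_1)\to\A$ and actions of $G_1$ on the spaces $H^j(\C)$ such that, naturally in $X\in\A$,
$$
H^n(\B,X)\cong\bigoplus_{i+j=n}H^i\bigl(\A,X\ot\phi(H^j(\C))\bigr).
$$
\end{theorem}

\begin{proof}
By Proposition \ref{dict}, we may take $\A={}_E\Pc_E$ and $\B={}_E\D_E$, where $\D=\Pc\bullet\C$. We will construct a tensor category $\T$ and tensor functors
$$
\pi:\T\to\C,\qquad\Psi:\A\boxtimes\T\to\B,
$$
both satisfying the hypotheses of Lemma \ref{transfer}(ii).

\emph{Step 1: the functors.} Let $\T$ be the category of objects $T\in\C_\ad$ equipped with a half-braiding $c_{T,X}:T\ot X\to X\ot T$, defined for $X\in\Pc$ only. It is a tensor subcategory of the relative center of $\Pc$ in $\D$. The latter is dual to $\Pc\boxtimes\D^{\rm op}$ with respect to the indecomposable module category $\D$, which is exact by \cite[Corollary 2.5]{EG}. So $\T$ is a finite tensor category. Let $\pi$ be the forgetful functor. By the definition of $G_1$, the objects of $\T$ with $\pi(T)$ trivial form the category $\Rep(G_1)$.

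We use the standard passage from half-braidings to bimodules (cf.\ \cite{Sc}). For $T\in\T$, the object $\phi(T):=E\ot T$ is an $E$-bimodule, with right action given by $c_{T,E}$. This defines a tensor functor $\phi:\T\to\B$, which maps $\Rep(G_1)$ into $\A$. For $X\in\A$ we have $X\ot_E\phi(T)\cong X\ot T$ and $\phi(T)\ot_EX\cong T\ot X$. The map $c_{T,X}$ is a bimodule isomorphism between them, natural and multiplicative in both variables. Hence $\Psi(X\boxtimes T):=X\ot_E\phi(T)$ is a tensor functor.

\emph{Step 2: projectives.} The surjective functor $\Lc_\C\to\C_\ad$ of \eqref{covers} factors through $\T$, so $\pi:\T\to\C_\ad$ is surjective. Since $G_2$ is reduced, $\C_\ad$ is a direct summand of $\C$ by Proposition \ref{adjoint}. So $\pi:\T\to\C$ preserves projectives, by (F1).

Every projective of $\A\boxtimes\T$ is a direct summand of some $(E\ot P\ot E)\boxtimes T$, with $P\in\Pc$ and $T\in\T$ projective. The functor $\Psi$ sends this object to the free bimodule $E\ot(P\ot\pi(T))\ot E$. The object $P\ot\pi(T)$ is projective in $\D=\Pc\bullet\C$. So $\Psi$ preserves projectives too.

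\emph{Step 3: right adjoints.} For $T\in\T$, let $T^0$ be the largest trivial subobject of $\pi(T)$. For $X\in\Pc$, the largest subobjects of $X\ot T$ and $T\ot X$ that lie in $\Pc$ are $X\ot T^0$ and $T^0\ot X$, because the factorization is exact. So $c_{T,X}$ maps the second onto the first, and $T^0$ is a subobject of $T$ in $\T$. It lies in the semisimple category $\Rep(G_1)$. Hence, naturally in $T$,
$$
T^0=\bigoplus_VV\ot\Hom_\T(\one,T\ot V^*),
$$
where $V$ runs over the irreducible representations of $G_1$. A bimodule map $E\to X\ot T$, for $X\in\A$, has image in $X\ot T^0$, since $E\in\Pc$. Writing $\underline V$ for the underlying space of $V$, we obtain
\begin{align*}
\Hom_\C(\one,\pi(T))&=\bigoplus_V\underline V\ot\Hom_\T(\one,T\ot V^*),\\
\Hom_\B(\one,\Psi(X\boxtimes T))&=\bigoplus_V\Hom_\A(\one,X\ot_E\phi(V))\ot\Hom_\T(\one,T\ot V^*).
\end{align*}
An object $N$ of a tensor category is determined by the functor $\Hom(\one,-\ot N)$, and a left exact functor on a Deligne product is determined by its restriction to the objects $X\boxtimes T$. So Lemma \ref{transfer}(i) in degree zero shows that the right adjoints satisfy
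\begin{equation}\label{units}
I_\pi(\one)\cong\bigoplus_V\underline V\ot V^*,\qquad I_\Psi(\one)\cong\bigoplus_V\phi(V)\boxtimes V^* .
\end{equation}
In both cases the trivial representation gives a direct summand $\one$.

\emph{Step 4: conclusion.} By Lemma \ref{transfer}(ii), finite generation for $\B$ is equivalent to finite generation for $\A\boxtimes\T$, and finite generation for $\T$ is equivalent to finite generation for $\C$. The Krull dimensions agree in both cases. The K\"unneth formula now gives (i).

By Lemma \ref{transfer}(i) and \eqref{units},
$$
H^j(\C)\cong\bigoplus_V\underline V\ot H^j(\T,V^*).
$$
Let $G_1$ act on this space through the factors $\underline V$. Applying the same lemma to $\Psi$ and the object $X\boxtimes\one$, we get
$$
H^n(\B,X)\cong\bigoplus_{i+j=n}\bigoplus_VH^i(\A,X\ot_E\phi(V))\ot H^j(\T,V^*).
$$
Since $\ot_E$ is the tensor product of $\A$, this is (ii).
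\end{proof}

\subsection{Extensions of Hopf algebras}

\begin{corollary}\label{hopf}
Let $A\to B\to C$ be an exact sequence of finite dimensional Hopf algebras over $k$, where ${\rm char}(k)=0$.

(i) $B$ has finitely generated cohomology if and only if both $A$ and $C$ do, and the Krull dimensions then add up.

(ii) For every finite dimensional $C$-module $X$, the Hochschild--Serre spectral sequence $H^i(C,H^j(A,X))\Rightarrow H^{i+j}(B,X)$ degenerates at $E_2$.
\end{corollary}

\begin{proof}
The sequence $\Rep(C)\to\Rep(B)\to\Rep(A)$ is exact with respect to $\Vect$ \cite{BN}, so Theorem \ref{coh}(i) gives (i).

For (ii), note that $H^j(A,X)=X\ot H^j(A,k)$ as $C$-modules. If $X$ is injective, the spectral sequence and Theorem \ref{coh}(ii) give natural isomorphisms
$$
\Hom_C(k,X\ot H^j(A,k))\cong H^j(B,X)\cong\Hom_C\bigl(k,X\ot\phi(H^j(A,k))\bigr).
$$
The outer terms are left exact in $X$, so they are naturally isomorphic for all $X$. Hence the $C$-module $H^j(A,k)$ is isomorphic to $\phi(H^j(A,k))$. Theorem \ref{coh}(ii) now says that, for any $X$, the $E_2$ page and the abutment have the same finite dimension in each total degree. So all differentials vanish.
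\end{proof}

\subsection{Examples}

\begin{example}
Let $\Pc=\Vect(G_1)$ and $\C=\Vect(G_2)$ for finite groups $G_1,G_2$. In a projective matched pair, $\alpha$ and $\beta$ are then scalar functions, and $\omega:=\alpha\beta$ is a $3$-cocycle on $G=G_1G_2$ which is trivial on both factors. So Theorem \ref{class} reduces to the known description $\D=\Vect(G,\omega)$ of these exact factorizations \cite{G}.
\end{example}

\begin{example}
For a finite dimensional Hopf algebra $A$, Lemma \ref{univ} identifies $\Oc(U(\Rep(A)))$ with the largest central Hopf subalgebra of $A$. Let $A\to B\to C$ be an exact sequence of finite dimensional Hopf algebras, in any characteristic, and suppose that neither $A$ nor $C^*$ has a central Hopf subalgebra other than $k$. By Theorem \ref{main}(iii), $\Rep(B)\cong\Rep(C)\boxtimes\Rep(A)$. Thus $B$ is a Drinfeld twist of $C\ot A$.
\end{example}

\begin{example}\label{charp}
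Let ${\rm char}(k)=p>0$.

1. Group schemes cannot be replaced by groups in Theorem \ref{main}. For a finite group scheme $G$, let $\Coh(G):=\Rep(\Oc(G))$, so that $U(\Coh(G))=G$. For the noncommutative group scheme $G=\alpha_p\rtimes\mu_p$ we have $\Coh(G)=\Coh(\alpha_p)\bullet\Coh(\mu_p)$. Each factor has a single simple object, so it has no nontrivial grading by a group. But $\Coh(G)$ is not the Deligne product $\Coh(\alpha_p\times\mu_p)$, because the universal grading group schemes differ.

2. The extension $\mathbb Z/p\to\mathbb Z/p^2\to\mathbb Z/p$ gives an exact sequence of representation categories in which all three cohomology rings have Krull dimension $1$. So the formulas of Theorem \ref{coh} fail without a hypothesis on $G_1$ and $G_2$. Here $G_1=\mathbb Z/p$ and $G_2=\mu_p$.
\end{example}

\end{document}
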